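\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Hess{\mathop{\rm Hess}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\ep{\epsilon}
\def\th{\theta}
\def\pd{\partial}
\def\Up{\Upsilon}
\def\cD{{\cal D}}
\def\cK{{\cal K}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\av#1{\langle #1\rangle}
\begin{document}
\title{Fibrations by Hamiltonian stationary Lagrangian tori near a point of a K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamiltonian stationary Lagrangians are the critical points of volume in a Hamiltonian isotopy class. Lee showed that a non-degenerate critical point of a weighted sum of holomorphic sectional curvatures produces a one-parameter family of small Hamiltonian stationary tori. Her theorem is modelled on Ye's theorem for constant mean curvature spheres, but Ye's spheres fill a neighbourhood of the point and her tori do not. We show that on a K\"ahler--Einstein surface Lee's hypothesis alone gives the whole of Ye's conclusion: a full neighbourhood of the point carries a unique singular fibration of toric type whose regular fibres are Hamiltonian stationary. We give a criterion for this on any K\"ahler surface, and its first order part is necessary. In every dimension we foliate an open set of density one at the point. In each complex dimension at least three, an example shows that the statement for a full neighbourhood is false.
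\end{abstract}

\section{Introduction}\label{s1}

A Lagrangian submanifold $L$ of a K\"ahler manifold $(M,\omega,g)$ is {\it Hamiltonian stationary} if its volume is critical under all Hamiltonian deformations. The notion is due to Oh \cite{Oh1,Oh2}. It amounts to the equation $\d^*\alpha_H=0$, where $\alpha_H=\omega(H,\cdot)|_L$ and $H$ is the mean curvature vector. The basic examples are the tori
\[
T_a=\{z\in\C^n:|z_j|=a_j,\ j=1,\ldots,n\},\qquad a\in(0,\infty)^n .
\]
They are the regular fibres of the map $(|z_1|^2,\ldots,|z_n|^2)$.

Joyce, Lee and Schoen \cite{JLS} proved that small copies of $T_a$ persist somewhere in every compact symplectic manifold with a compatible metric. Butscher and Corvino \cite{BuCo} studied their location in K\"ahler surfaces, and Lee \cite{Lee} found a criterion valid in all dimensions. Let $n\ge2$ be the complex dimension of $M$ and $U$ its unitary frame bundle. For a frame $u\in U$ put
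\[
S_j(u)=R_{j\bar jj\bar j}(u),\qquad F_a=\textstyle\sum_ja_j^2S_j .
\]
These are functions on the quotient $U/T^n$ by the diagonal matrices.

\medskip\noindent{\bf Theorem \cite[Th.~4.4]{Lee}} {\it Fix $a\in(0,\infty)^n$, and let $[u_0]$ be a non-degenerate critical point of $F_a$. For small $t>0$ there is a smooth family of disjoint embedded Hamiltonian stationary tori modelled on $T_{ta}$, placed at frames within $O(t^2)$ of $[u_0]$.}

\medskip
This answers a question of Schoen, who asked for a Lagrangian version of Ye's theorem \cite{Ye}. Ye proved that constant mean curvature spheres {\it foliate a punctured neighbourhood} of any non-degenerate critical point of the scalar curvature. Lee points out that her family has too few parameters to be a foliation. To reach Ye's conclusion one has to vary all $n$ radii, let their ratios tend to zero, and fit the tori together where they collapse. The goal is the following structure. Here $p_0$ is the base point of $u_0$, and $z$ denotes Darboux coordinates centred at $p_0$ with frame $u_0$.

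\begin{dfn}\label{fib}
A {\it Hamiltonian stationary fibration centred at $[u_0]$} is a continuous map $\mu$ from a neighbourhood of $p_0$ to $[0,\infty)^n$, smooth away from $p_0$, such that
\begin{itemize}
\item[(i)] $t^{-2}\mu(tz)\to(|z_1|^2,\ldots,|z_n|^2)$ in $C^\infty_{\rm loc}(\C^n\setminus\{0\})$ as $t\to0$;
\item[(ii)] for all small $a\in(0,\infty)^n$, the fibre over $a^2=(a_1^2,\ldots,a_n^2)$ is regular, and is a Hamiltonian stationary Lagrangian torus whose basic circles enclose symplectic areas $\pi a_1^2,\ldots,\pi a_n^2$.
\end{itemize}
\end{dfn}

Thus $\mu/2$ is the moment map of a torus action. The action is not required to preserve the metric. Our main result is the following.

\medskip\noindent{\bf Theorem \ref{B}} {\it Let $M$ be a K\"ahler surface, and let $[u_0]$ be a non-degenerate critical point of $F_a$ for every $a\in[0,\infty)^2\setminus\{0\}$. Then there is a Hamiltonian stationary fibration centred at $[u_0]$, and its germ is unique. If $M$ is K\"ahler--Einstein, it is enough to assume Lee's hypothesis for a single $a$.}

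\medskip
In general dimension we obtain a foliation away from some thin horns.

\medskip\noindent{\bf Theorem \ref{A}} {\it Assume Lee's hypothesis for a single $a$, and suppose that $[u_0]$ is a critical point of each $S_j$. Then an open set of Lebesgue density one at $p_0$ is foliated by Hamiltonian stationary tori asymptotic to product tori in the frame $u_0$.}

\medskip
Lee's tori are among the leaves in both theorems. The condition on the $S_j$ is necessary for either conclusion, by Proposition \ref{uniq}. One would like Theorem \ref{B} to hold in all dimensions, but it does not.

\medskip\noindent{\bf Theorem \ref{C}} {\it For each $n\ge3$ there are a real analytic K\"ahler metric and a frame $u_0$ such that each of the $n$ axes of $u_0$ is a non-degenerate local maximum of the holomorphic sectional curvature on ${\mathbb P}(TM)$, and yet no Hamiltonian stationary fibration is centred at $[u_0]$.}

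\medskip
For $n=2$ this condition on the axes implies the hypothesis of Theorem \ref{B}. Theorem \ref{C} concerns the regularity in Definition \ref{fib}, and we make no claim about fibrations that are merely continuous.

The reduction to a function on $U/T^n$ is taken from \cite{JLS,Lee}; see also Pacard and Xu \cite{PX} for constant mean curvature. We add three ingredients.
\begin{itemize}
\item For $n=2$ we parametrize thin tori so that the normalized area is smooth, and its Hessian uniformly coercive off the rigid motions, as $a_2/a_1$ passes through $0$.
\item We prove smoothness across the collapsed fibres by using the Lagrangian angle and a conjugate function as coordinates. The first order equation behind this step is familiar from H\'elein and Romon \cite{HR} and Schoen and Wolfson \cite{SW}.
\item For $n\ge3$ we find a Fourier mode in which the correction to the torus has a pole along a coordinate hyperplane.
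\end{itemize}

The closest earlier result on fibrations is due to Legendre and Rollin \cite{LR}. For certain almost K\"ahler perturbations of toric metrics, they fibre a neighbourhood of one regular orbit by Hamiltonian stationary tori. Their construction does not reach the singular fibres. Butscher and Corvino \cite{BuCo} note that the radii of their tori can vary in a small open set, but do not consider whether the tori foliate.

We fix notation in \S\ref{s2}, and introduce two families of approximate tori in \S\ref{s3}. They are perturbed in \S\ref{s4}, where Theorem \ref{A} is proved. Theorems \ref{B} and \ref{C} occupy \S\ref{s5} and \S\ref{s6}. The Appendix treats dependence on parameters.

\section{Notation and Darboux charts}\label{s2}

\subsection{Hamiltonian stationary tori}\label{s21}

Let $T^n=(\R/2\pi\Z)^n$, $\pd_j=\pd/\pd\th_j$ and $\gamma_\th={\rm diag}(e^{\i\th_1},\ldots,e^{\i\th_n})$. The mean of a function $f$ on $T^n$ is $\av f$, and its Fourier coefficients are $\hat f(k)$. On $\C^n$ we use the flat metric $g_0$ and the symplectic form $\omega_0=\d\lambda_0$, where $\lambda_0=\frac12\sum\Im(\bar z_j\d z_j)$.

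\begin{dfn}
A Lagrangian embedding $X:T^n\to\C^n$ has {\it radii} $a$ if $X^*\lambda_0$ is cohomologous to $\frac12\sum a_j^2\d\th_j$. For a variation with fixed radii, $\omega_0(\dot X,\d X)=\d\varphi$ is exact, and we call $\varphi$ the {\it Hamiltonian} of the variation.
\end{dfn}

The radii of a small torus in $M$ do not depend on the Darboux chart, since they measure symplectic areas of discs. At a Hamiltonian stationary torus, the second variation of volume is a quadratic form in $\varphi\in C^\infty(T^n)/\R$, given by a fourth order elliptic operator \cite{Oh2}. Its index is the {\it index} of the torus. The torus is {\it non-degenerate} if the form has no kernel. Writing nearby Lagrangians as graphs of closed 1-forms and applying the implicit function theorem, one obtains:
\begin{itemize}
\item[$(*)$] A non-degenerate torus has a $C^\infty$ neighbourhood containing at most one Hamiltonian stationary torus with any given radii.
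\end{itemize}

Let $\Omega$ be a local $(n,0)$-form of modulus one on unitary frames, and define the real 1-form $\varrho$ by $\nabla\Omega=-\i\varrho\otimes\Omega$. On an oriented Lagrangian, $\Omega|_L=e^{\i\beta}\d V_L$ defines the angle $\beta$, and by \cite{Da}
\begin{equation}\label{angle}
-\alpha_H=\d\beta+\varrho|_L .
\end{equation}
For $n=2$ define $J_\beta$ by $g(J_\beta\,\cdot,\cdot)=\Re(e^{-\i\beta}\Omega)$. It is an orthogonal almost complex structure, linear in $(\cos\beta,\sin\beta)$. A positive orthonormal frame of $L$ satisfies $g(J_\beta e_1,e_2)=1$, so $J_\beta e_1=e_2$. Hence $*\d X=-J_\beta\d X$ for a parametrization $X$ of $L$, and for every 1-form $\eta$ on $L$,
\begin{equation}\label{CR}
*\eta\wedge\d X=\eta\wedge J_\beta\,\d X .
\end{equation}

\subsection{Lee's Darboux charts}\label{s22}

Our curvature convention is that $g=\sum(\delta_{ij}-R_{i\bar jk\bar l}z_k\bar z_l+\cdots)\d z_i\d\bar z_j$ in holomorphic normal coordinates. All frames lie over a fixed relatively compact neighbourhood of $p_0$, so $M$ need not be compact.

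\begin{prop}[{\cite[Prop.~2.3]{Lee}}]\label{chart}
There are Darboux charts $\Up_u$, defined on a fixed ball in $\C^n$ and smooth in $u$, with $\d\Up_u|_0=u$ and $\Up_{u\gamma}=\Up_u\circ\gamma$ for $\gamma\in{\rm U}(n)$. The metrics $g^t_u=t^{-2}(\Up_u\circ t)^*g$ are smooth through $t=0$, and $g^t_u=g_0+t^2h_2+t^3h_3+O(t^4)$, where
\begin{align*}
h_2&=\tfrac12\Re\textstyle\sum R_{i\bar jk\bar l}z_iz_k\,\d\bar z_j\d\bar z_l,\\
h_3&=\tfrac15\Re\textstyle\sum(R_{i\bar jk\bar l,m}z_m+2R_{i\bar jk\bar l,\bar m}\bar z_m)z_iz_k\,\d\bar z_j\d\bar z_l .
\end{align*}
\end{prop}

Lee applies Moser's argument to holomorphic normal coordinates. When $g$ is real analytic, we start from Bochner's canonical coordinates and use radial primitives. No choices then remain, so the charts are equivariant under holomorphic isometries. We identify a neighbourhood of $p_0$ with a ball by $\Up_{u_0}$.

Let $\xi=(v,A)$, where $v\in\C^n$ and $A\in\mathfrak u(n)$ has zero diagonal. Define $u^t_\xi$ by transporting $u$ for unit time along the geodesic with velocity $t\,u(v)$, and then rotating by $e^A$. For $t\ne0$ this makes $\xi$ a local coordinate on $U/T^n$. The transition map is smooth through $t=0$, with
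\begin{equation}\label{trans}
t^{-1}\Up_u^{-1}\Up_{u^t_\xi}(tz)=v+e^Az+O(t).
\end{equation}
Its derivative at $\xi=0$ in the direction $\xi$ is a Hamiltonian vector field, with Hamiltonian $Q^t_\xi=Q_\xi+O(t)$. The functions $Q_\xi$ form the span of the real and imaginary parts of $z_j$ and $z_i\bar z_j$, $i<j$.

\section{Approximate tori with estimates}\label{s3}

We use two families of tori $X_{b,f}$, depending on a parameter $b$ and a real function $f$ on $T^n$. Each comes with a tangent frame $E_j$, a vector valued Fourier multiplier $\cD$, and a number $m\in(0,1]$.

\medskip\noindent{\bf Case I: graphs.} Here $n$ is arbitrary, $b=a$ is a unit vector with positive entries, and $m=\min a_j$. Put
\[
X=(r_1e^{\i\th_1},\ldots,r_ne^{\i\th_n}),\quad r_j^2=a_j^2+2\pd_jf,\quad E_j=\pd_jX/a_j,\quad\cD f=(\pd_jf,\pd_j\pd_lf).
\]
This torus is Lagrangian with radii $a$, and a variation $\dot f$ has Hamiltonian $\dot f$.

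\medskip\noindent{\bf Case II: tubes.} Here $n=2$, $b=\ep\in[-2,2]$, $a=(1,|\ep|)$ and $m=1$. Graphs are unsuitable for small $\ep$, because the core of the tube may have to move by much more than $\ep$. Write $f=f_0+f_1+f_2$, where the three parts contain the modes with $k_2=0$, $|k_2|=1$ and $|k_2|\ge2$ respectively. Then $W=\pd_2f_1-\i f_1$ has the form $w(\th_1)e^{-\i\th_2}$. Put
\begin{gather*}
\rho=(1+2\pd_2f_2)^{1/2},\qquad y=\ep\rho e^{\i\th_2},\qquad q=\tfrac12\av{\Im(\bar W\pd_1W)},\\
I=\tfrac12+\pd_1f_0+\ep^2\pd_1f_2-\Im(\bar yw')-q,\qquad X=\bigl(\sqrt{2I}\,e^{\i\th_1},\,w+y\bigr).
\end{gather*}
Let $E_1=\pd_1X$, $E_2=\ep^{-1}\pd_2X$, and
\[
\cD f=\bigl(\pd_1f_0,\pd_1^2f_0;\ W,\pd_1W,\ep\pd_1^2W;\ \pd_2f_2,\pd_2^2f_2,\ep\pd_1f_2,\ep\pd_1\pd_2f_2,\ep^2\pd_1^2f_2\bigr).
\]
If $\tilde f=f_0+f_1+f_2(\th_1,\th_2+\pi)$, then
\begin{equation}\label{par}
X_{-\ep,\tilde f}(\th_1,\th_2+\pi)=X_{\ep,f}(\th_1,\th_2).
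\end{equation}

\begin{lem}\label{tube}
In Case II, if $\ep\ne0$ and $\cD f$ is small, then $X$ is a Lagrangian embedding with radii $a$. A variation $\dot f$ has Hamiltonian
\begin{equation}\label{ham}
\varphi=\dot f_0+\chi(\th_1)+\ep\rho\dot f_1+\ep^2\dot f_2,\qquad\chi'=\Im(\dot{\bar w}w')-\av{\Im(\dot{\bar w}w')}.
\end{equation}
\end{lem}

\begin{proof}
We recover $\th_1$ as $\arg z_1$ and then $\th_2$ as $\arg((z_2-w)/\ep)$, so $X$ is an embedding. Since $\frac12\Im(\bar y\,\d w+\bar w\,\d y)=\Im(\bar yw')\d\th_1+\frac12\d\Im(\bar wy)$, we have
\[
X^*\lambda_0=\tfrac12\d\th_1+\tfrac12\ep^2\d\th_2+\d\bigl(f_0+\ep^2f_2+\tfrac12\Im(\bar wy)\bigr)+\bigl(\tfrac12\Im(\bar ww')-q\bigr)\d\th_1 .
\]
The last term is exact by the choice of $q$. Finally $\Im(\dot{\bar w}y)=\ep\rho\dot f_1$, and
\begin{align*}
\omega_0(\dot X,\pd_1X)&=\dot I+\Im\bigl((\dot{\bar w}+\dot{\bar y})(w'+\pd_1y)\bigr)=\pd_1\bigl(\dot f_0+\chi+\Im(\dot{\bar w}y)+\ep^2\dot f_2\bigr),\\
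\omega_0(\dot X,\pd_2X)&=\Im\bigl((\dot{\bar w}+\dot{\bar y})\pd_2y\bigr)=\pd_2\bigl(\Im(\dot{\bar w}y)+\ep^2\dot f_2\bigr).\qedhere
\end{align*}
\end{proof}

From now on the two cases are treated together. We call a smooth function {\it moderate} if it and each of its derivatives is bounded by $Cm^{-N}$, where $C,N$ may depend on the derivative. In Case II this just means smooth with bounded derivatives. Positive constants $c,C,N$ may change from line to line. Define
\[
V(t,u,b,f)=\bigl\langle\det\bigl(g^t_u(E_i,E_j)\bigr)^{1/2}\bigr\rangle .
\]
When no radius vanishes, this is the volume of $\Up_u(tX_{b,f})$ divided by that of $T_{ta}$. Let $\cK=\{0,\pm e_j,e_i-e_j\}\subset\Z^n$, and let $\Pi$ be the projection onto these Fourier modes.

\begin{lem}\label{vol}
{\rm(a)} $V=\av{G(t,u,b,\th,\cD f,q)}$, where $G(t,u,b,\th,Y,q)$ is moderate for $|t|\le c$ and $|Y|+|q|\le cm^2$, and $q$ is absent in Case I. In Case II the value $\ep=0$ is included. Replacing $u$ by $u\gamma_\tau$ in $G$ is the same as replacing $\th$ by $\th+\tau$. At $t=0$, $G$ is independent of $u$ and $\th$.

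{\rm(b)} At $t=0$ the Taylor expansion of $V$ in $f$ begins $1+\frac12\sum_k\Lambda_k|\hat f(k)|^2$. Here $\Lambda_k=0$ for $k\in\cK$. If $\cD_k$ is the symbol of $\cD$, then uniformly in $b$,
\begin{equation}\label{coer}
\Lambda_k\ge c\,(1+|\cD_k|^2)\qquad\text{for }k\notin\cK .
\end{equation}
\end{lem}

\begin{proof}
(a) It suffices to show that $\gamma_\th^{-1}X$ and $\gamma_\th^{-1}E_j$ are moderate functions of $(b,\cD f,q)$, with $\gamma_\th^{-1}E_j$ close to $\i e_j$. This is clear in Case I. In Case II it follows from $\pd_j\rho=\pd_j\pd_2f_2/\rho$ and the formulas
\begin{align*}
z_2&=(W+\ep\rho)e^{\i\th_2},\qquad I=\tfrac12+\pd_1f_0+\ep^2\pd_1f_2-\ep\rho\Im\pd_1W-q,\\
\pd_1z_2&=(\pd_1W+\ep\pd_1\rho)e^{\i\th_2},\qquad\ep^{-1}\pd_2z_2=(\pd_2\rho+\i\rho)e^{\i\th_2},\\
\pd_1I&=\pd_1^2f_0+\ep^2\pd_1^2f_2-(\ep\pd_1\rho)\Im\pd_1W-\rho\Im(\ep\pd_1^2W),\\
\ep^{-1}\pd_2I&=\ep\pd_1\pd_2f_2-\Im\bigl((\pd_2\rho-\i\rho)\pd_1W\bigr).
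\end{align*}

(b) In Case I the integrand at $t=0$ is $\prod_j(r_j/a_j)\cdot\det(1+\Xi^2)^{1/2}$, where $\Xi_{jl}=\pd_j\pd_lf/(r_jr_l)$. Expanding it gives Oh's formula \cite{Oh2},
\begin{equation}\label{symb}
\Lambda_k=\sum_j\frac{k_j^4-k_j^2}{a_j^4}+2\sum_{i<j}\frac{k_ik_j(k_ik_j+1)}{a_i^2a_j^2}.
\end{equation}
Every term is nonnegative, and all vanish exactly when $k\in\cK$. As $a_j\le1$, we get $\Lambda_k\ge c|k|^4$ for $k\notin\cK$.

In Case II with $\ep\ne0$, a variation at $f=0$ has Hamiltonian $\dot f_0+\ep\dot f_1+\ep^2\dot f_2$. Formula \eqref{symb} does not require $|a|=1$, so it gives
\[
\Lambda_k=\begin{cases}k_1^4-k_1^2,&k_2=0,\\
\ep^2(k_1^4-k_1^2)+2k_1k_2(k_1k_2+1),&|k_2|=1,\\
\ep^4(k_1^4-k_1^2)+2\ep^2k_1k_2(k_1k_2+1)+k_2^4-k_2^2,&|k_2|\ge2.\end{cases}
\]
This persists at $\ep=0$ by (a). For $k\notin\cK$ the three expressions are at least $c$ times $k_1^4$, $k_1^2+\ep^2k_1^4$ and $(k_2^2+\ep^2k_1^2)^2$ respectively. Each of these dominates $c(1+|\cD_k|^2)$.
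\end{proof}

The modes in $\cK$ are recovered by moving the frame.

\begin{lem}\label{span}
Suppose $t>0$, $\ep\ne0$ in Case II, and $t+\|\cD f\|_{C^0}\le cm^N$ for suitable $c,N$. Consider variations $(\xi,\dot f)$ of $\Up_u(tX_{b,f})$ with $\Pi\dot f=0$. Taking the Hamiltonian is a bijection from these variations to $C^\infty(T^n)/\R$.
\end{lem}

\begin{proof}
With no restriction on $\dot f$, the map $\dot f\mapsto\varphi$ has an inverse $\cal T$ on $C^\infty(T^n)/\R$. In Case I it is the identity. In Case II, \eqref{ham} gives $(\rho\dot f_1)_1=\varphi_1/\ep$. For each $\th_1$ this is a real linear equation for $\dot w(\th_1)$, uniformly invertible because $\rho$ is close to $1$. Next $\dot f_0=\varphi_0-\chi-\ep(\rho\dot f_1)_0$, and the remaining modes determine $\dot f_2$.

The variation $\xi$ has Hamiltonian $Q^t_\xi\circ X$. So we must show that
\[
\xi\longmapsto\Pi{\cal T}(Q^t_\xi\circ X)
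\]
is an isomorphism onto the span of the nonconstant modes in $\cK$. For $t=0$ and $f=0$, the functions $z_j$ and $z_i\bar z_j$ give $a_je^{\i\th_j}$ and $a_ia_je^{\i(\th_i-\th_j)}$ in Case I. They give $e^{\i\th_j}$ and $e^{\i(\th_1-\th_2)}$ in Case II. The map then has an inverse of norm at most $Cm^{-2}$.

In general the map differs from this one by at most $Cm^{-N}(t+\|\cD f\|_{C^0})$. In Case II this bound is uniform in $\ep$, because $\Pi$ does not involve $\dot f_2$, and $\varphi_1/\ep$ is determined by $\ep^{-1}\pd_2\varphi=\d Q^t_\xi(E_2)$.
\end{proof}

\section{The perturbation argument}\label{s4}

Fix an integer $s>n/2$, so that the Sobolev space $H^s(T^n)$ is an algebra. We first solve the equation modulo the modes in $\cK$.

\begin{prop}\label{LS}
There are $c,N_0$ such that for $|t|\le cm^{N_0}$ the restriction of $V$ to $\{\Pi f=0\}$ has a unique critical point $f=f(t,u,b)$ with $\|\cD f\|_{H^s}<cm^{N_0}$. Its Hessian there is positive definite, and $t^{-2}f$ is a moderate function of $(t,u,b,\th)$.
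\end{prop}

\begin{proof}
Regard $V$ as a functional ${\cal V}(Y)$ of an arbitrary vector valued function $Y$ in place of $\cD f$. This makes sense because $q$ is the mean of a quadratic form in $\cD f$. At $t=0$ and $Y=0$, the $L^2$ gradient of $\cal V$ is a constant vector $B_0$, and its Hessian is a constant matrix $B_1$ with $\cD^*B_1\cD=\Lambda$. Put $\cN(Y)=\nabla{\cal V}(Y)-B_0-B_1Y$. By Lemma \ref{vol}(a) and $g^t_u=g_0+O(t^2)$,
\begin{equation}\label{N}
\|\cN(0)\|_{H^s}\le Cm^{-N}t^2,\qquad\|D\cN(Y)\|\le Cm^{-N}\bigl(t^2+\|Y\|_{H^s}\bigr).
\end{equation}
The operator norm may be taken on $H^s$ or on $L^2$.

Let $\Lambda^{-1}$ be zero on the modes in $\cK$, and put $\cM=\cD\Lambda^{-1}\cD^*$. By \eqref{coer}, $\cM$ is bounded on $H^s$ uniformly in $b$. The critical point equation is $f=-\Lambda^{-1}\cD^*\cN(\cD f)$. Its solutions correspond, through $Y=\cD f$, to those of
\begin{equation}\label{fix}
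Y=-\cM\cN(Y).
\end{equation}
For $c$ small and $N_0$ large, \eqref{N} shows that $-\cM\cN$ maps the closed ball of radius $cm^{N_0}$ into its interior, with Lipschitz constant at most $\frac12$. This gives existence and uniqueness. The Appendix shows that $f$ is moderate. It is $O(t^2)$ by \eqref{N}, so $t^{-2}f$ is moderate by Taylor's formula. The Hessian is $\Lambda+\cD^*D\cN(Y)\cD$, which is at least $\frac12\Lambda$ on $\{\Pi f=0\}$ by \eqref{coer} and \eqref{N}.
\end{proof}

We take $c$ so small and $N_0$ so large that Lemma \ref{span} applies to these solutions. Define $K(t,u,b)=V(t,u,b,f(t,u,b))$. For fixed $a$, the expansion and the criterion below are those of \cite[\S5]{Lee} and \cite[\S6]{JLS}.

\begin{prop}\label{red}
The function $K$ descends to $U/T^n$, is even in $\ep$ in Case II, and satisfies
\begin{equation}\label{K}
K=1-\tfrac14t^2F_a(u)+t^4K_4,\qquad K_4\text{ moderate}.
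\end{equation}
Let $t>0$, and $\ep\ne0$ in Case II. The torus $\Up_u(tX_{b,f(t,u,b)})$ is Hamiltonian stationary if and only if $[u]$ is a critical point of $K(t,\cdot,b)$. The torus and the critical point then have the same index and nullity.
\end{prop}

\begin{proof}
The symmetries follow from uniqueness, Lemma \ref{vol}(a) and \eqref{par}. Both $f$ and the derivative of $V$ at $f=0$ are $O(t^2)$. Hence
\[
K=V(t,u,b,0)+O(t^4)=1+\tfrac12\av{\tr(t^2h_2+t^3h_3)}+O(t^4),
\]
with the trace taken in the frame $\i e^{\i\th_j}e_j$. Now
\[
\tr h_2=-\tfrac12\Re\textstyle\sum R_{i\bar jk\bar j}a_ia_ke^{\i(\th_i+\th_k-2\th_j)}
\]
has mean $-\frac12F_a$. The function $\tr h_3$ is odd under $z\mapsto-z$, so has mean zero. Since $K$ is moderate, \eqref{K} follows.

By Lemma \ref{span}, the torus is Hamiltonian stationary exactly when $V$ is critical in the variables $(\xi,f)$ with $\Pi f=0$. Its second variation is then the Hessian of $V$ in these variables, up to a positive factor. In the $f$ directions $V$ is already critical, with positive definite Hessian. The Hessian-orthogonal complement of these directions is the tangent space to the graph of $u\mapsto f(t,u,b)$, on which the Hessian is that of $K$.
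\end{proof}

Suppose now that $[u_0]$ is a critical point of every $S_j$. Let $P(a)$ be the determinant of $\Hess F_a$ at $[u_0]$ in fixed coordinates. It is a homogeneous polynomial, and Lee's hypothesis for one $a$ says that it is not identically zero. For $a\in(0,\infty)^n$ put
\[
\nu(a)=\min\bigl\{a_1/|a|,\ldots,a_n/|a|,\ |P(a/|a|)|\bigr\}.
\]

\begin{thm}\label{A}
Suppose that $[u_0]$ is a critical point of each $S_j$, and is non-degenerate for one $F_a$. Then there are $\delta,r_0>0$ with the following property. Let ${\cal A}=\{a:|a|<r_0,\ \nu(a)>|a|^\delta\}$. There is a smooth open embedding $\Psi:\bigcup_{a\in\cal A}T_a\to M$ with
\begin{equation}\label{Psi}
|\Psi(z)-z|\le|z|^{3/2},\qquad|D\Psi(z)-1|\le|z|^{1/2},
\end{equation}
such that each $L_a=\Psi(T_a)$ is a non-degenerate Hamiltonian stationary torus with radii $a$. The index of $L_a$ is the Morse index of $-F_a$ at $[u_0]$. If $\nu(a)>0$, then $t^{-1}L_{ta}\to T_a$ smoothly as $t\to0$. The image of $\Psi$ has Lebesgue density one at $p_0$.
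\end{thm}

\begin{proof}
Use Case I, with $|a|=1$. By \eqref{K} we must solve $\d F_a=4t^2\d K_4$ on $U/T^n$. At $[u_0]$ we have $\d F_a=0$ and $|(\Hess F_a)^{-1}|\le C/\nu$, and also $\nu\le m$. So for a suitable $N_1$ and $|t|\le c\nu^{N_1}$, the contraction principle gives a unique solution within $c\nu^{N_1}$ of $[u_0]$. It is non-degenerate, with the same index for $K$ as $[u_0]$ has for $-F_a$. Lift it to $u(t,a)$ by a local section of $U\to U/T^n$ through $u_0$. Differentiating the equation shows that all derivatives of $t^{-2}(u(t,a)-u_0)$ are bounded by powers of $1/\nu$.

For $z=(ta_1e^{\i\th_1},\ldots,ta_ne^{\i\th_n})$ put
\[
\Psi(z)=\Up_{u(t,a)}\bigl(tX_{a,f}(\th)\bigr),\qquad f=f(t,u(t,a),a).
\]
The statements about the individual tori follow from Propositions \ref{LS} and \ref{red}. The derivatives of $t^{-2}(\Psi(z)-z)$ in $(t,a,\th)$ are bounded by powers of $1/\nu$. The first derivatives of $(t,a,\th)$ in $z$ are at most $C/(t\nu)$. Thus
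\[
|\Psi(z)-z|\le Ct^2\nu^{-N},\qquad|D\Psi(z)-1|\le Ct\nu^{-N}.
\]
Choose $\delta<\frac12$, and then $r_0$, so small that $\Psi$ is defined and satisfies \eqref{Psi} on the larger region $\{t<2r_0,\ \nu>\frac12t^\delta\}$.

If $z,z'\in\bigcup_{\cal A}T_a$ have the same image, then $|z-z'|\le C|z|^{3/2}$. As $\nu$ is Lipschitz on the unit sphere and $\delta<\frac12$, the segment from $z$ to $z'$ lies in the larger region when $r_0$ is small. The bound on $D\Psi$ then forces $z=z'$.

The zero set of $\nu$ has measure zero, so $\bigcup_{\cal A}T_a$ has density one at $0$. By \eqref{Psi}, so does its image.
\end{proof}

We next show that the first order hypothesis is necessary, and that the leaves are canonical.

\begin{prop}\label{uniq}
Let $u_0$ be any frame and $a\in(0,\infty)^n$. Suppose $L_i$ are Hamiltonian stationary tori such that $t_i^{-1}L_i\to T_a$ smoothly in the chart $\Up_{u_0}$, where $t_i\to0$. Then $[u_0]$ is a critical point of $F_a$. If this happens for an open set of $a$, then $[u_0]$ is a critical point of each $S_j$. In the situation of Theorem \ref{A} with $\nu(a)>0$, the torus $L_i$ is a leaf for large $i$.
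\end{prop}

\begin{proof}
After adjusting $t_i$, we may assume that $L_i$ has radii $t_ia^{(i)}$, with $|a^{(i)}|=1$ and $a^{(i)}\to a$. For small $\xi$, in the chart of the frame $(u_0)^{t_i}_\xi$, the torus $L_i$ is $t_iX_{a^{(i)},f_{i,\xi}}$ as in Case I, with $\av{f_{i,\xi}}=0$. By \eqref{trans}, the maps $\xi\mapsto\Pi f_{i,\xi}$ converge in $C^1$. The limit vanishes at $0$ and has the invertible differential $\xi\mapsto-Q_\xi|_{T_a}$. So they have zeros $\xi_i\to0$, and $f_{i,\xi_i}\to0$ smoothly.

Let $u_i\to u_0$ be the corresponding frames. Proposition \ref{LS} gives $f_{i,\xi_i}=f(t_i,u_i,a^{(i)})$, and by Proposition \ref{red} the point $[u_i]$ is critical for $K$. Passing to the limit in \eqref{K} gives $\d F_a([u_0])=0$. This equation is linear in $a^2$, which proves the second claim. The last follows from the uniqueness of $[u(t,a)]$.
\end{proof}

\begin{lem}\label{cont}
In the situation of Theorem \ref{A}, let $\mu$ be a Hamiltonian stationary fibration centred at $[u_0]$. Let ${\cal B}\subset(0,\infty)^n$ be a connected open set of sufficiently small radii, containing an initial segment of a ray on which $\nu>0$. Let $L_a$, $a\in\cal B$, be a continuous family of non-degenerate Hamiltonian stationary tori with radii $a$, equal to the leaves of Theorem \ref{A} along that segment. Then $\mu^{-1}(a^2)=L_a$ for all $a\in\cal B$.
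\end{lem}

\begin{proof}
Both sides vary continuously in $C^\infty$, so the set where they agree is closed in $\cal B$. It is open by $(*)$. It is nonempty by Definition \ref{fib}(i) and Proposition \ref{uniq}.
\end{proof}

\section{Filling a neighbourhood in a K\"ahler surface}\label{s5}

Let $n=2$, and assume that $[u_0]$ is a non-degenerate critical point of $S_1+\ep^2S_2$ for all $|\ep|\le2$. We use Case II. By \eqref{K} and the implicit function theorem, $K$ has a non-degenerate critical point $[u(t,\ep)]$ for small $t\ne0$, uniformly in $\ep$. Lifted by a local section, it is smooth through $t=0$ and even in $\ep$, with $u(t,\ep)=u_0+O(t^2)$.

Let $X(t,\ep,\th)$ be the corresponding map $X_{\ep,f}$. It is smooth in all variables. For $\ep\ne0$ it is Hamiltonian stationary in the metric $g^t_{u(t,\ep)}$. By \eqref{par} it is invariant under
\[
\iota:(\ep,\th_1,\th_2)\longmapsto(-\ep,\th_1,\th_2+\pi).
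\]

Smoothness in $(\ep,\th_2)$ is only smoothness in polar coordinates about the collapsed circle. To improve on it we reparametrize the tori. Let $\Omega$ be the normalized $(2,0)$ part of $-\d z_1\wedge\d z_2$ for the metric $g^t_{u(t,\ep)}$. The angle $\beta=\arg\Omega(E_1,E_2)$ is smooth in $(t,\ep,\th)$, and equals $\th_1+\th_2$ at $t=0$.

\begin{lem}\label{smooth}
For small $t$ there is a circle valued function $x$ such that $(x,\beta)$ are coordinates on $T^2$, and $X$ is a smooth function of $t$, $x$ and $\zeta=\ep e^{\i\beta}$ for $|\zeta|\le2$. At $t=0$ we have $X=(e^{\i x},\zeta e^{-\i x})$.
\end{lem}

\begin{proof}
The form $\alpha=\d\beta+X^*\varrho$ is smooth for all $\ep$. Orient the tori by $(E_1,E_2)$ and put $\kappa=*(\ep\alpha)$. In the dual coframe $(\d\th_1,\ep\,\d\th_2)$, the form $\ep\alpha$ and the induced metric have smooth coefficients, and the matrix of the metric is positive definite even at $\ep=0$. So $\kappa$ extends smoothly to $\ep=0$, where its $\d\th_2$ component vanishes. It is closed, by \eqref{angle} and the Hamiltonian stationary equation.

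Define smooth functions $\sigma_1,\sigma_2$ of $(t,\ep)$ by $[\kappa]=\sigma_2[\d\beta]-\sigma_1[\d\th_1]$. Then $\sigma_2=0$ at $\ep=0$. At $t=0$ we have $\kappa=\ep^2\d\th_2-\d\th_1$, so $\sigma_1=1+\ep^2$. For small $t$ we may therefore define $x$ by
\[
\kappa=\sigma_2\,\d\beta-\sigma_1\,\d x,\qquad\av{x-\th_1}=0 .
\]
At $t=0$ we have $x=\th_1$. Hence $(x,\beta)$ are coordinates, depending smoothly on $(t,\ep)$.

The map $\iota$ reverses $E_2$. So it adds $\pi$ to $\beta$, preserves $\alpha$, and changes the signs of both $*$ and $\ep$. It thus preserves $\kappa$ and $x$, and $\sigma_1,\sigma_2$ are even in $\ep$. In the new coordinates,
\begin{equation}\label{par2}
X(t,-\ep,x,\beta+\pi)=X(t,\ep,x,\beta).
\end{equation}
Evaluating \eqref{CR} with $\eta=\ep\alpha$ on $(\pd_x,\pd_\beta)$ gives
\begin{equation}\label{first}
\sigma_1X_\beta=-\sigma_2X_x+\ep J_\beta\bigl(X_x+\varrho(X_\beta)X_x-\varrho(X_x)X_\beta\bigr).
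\end{equation}
A smooth even function of $\ep$ is a smooth function of $\ep^2=|\zeta|^2$ \cite{Wh}. This applies to $\sigma_1$, $\sigma_2$ and $u(t,\ep)$. Moreover $\ep J_\beta$ is the endomorphism defined by $\Re(\bar\zeta\Omega)$. So \eqref{first} has the form
\begin{equation}\label{R}
X_\beta={\cal R}(t,\zeta,X,X_x,X_\beta),\qquad{\cal R}\text{ smooth},\quad{\cal R}|_{\zeta=0}=0 .
\end{equation}

Let $\sum_l\ep^lX_l(t,x,\beta)$ be the Taylor series of $X$ in $\ep$. We claim that each $\ep^lX_l$ is a polynomial in $\zeta,\bar\zeta$, with coefficients smooth in $(t,x)$. For $l=0$ this is \eqref{R} at $\ep=0$. Suppose it holds below order $l$, and let $Z=\sum_{j<l}\ep^jX_j$. Then $Z$, $Z_x$ and $Z_\beta$ are polynomials in $\zeta,\bar\zeta$. Since $\cal R$ vanishes at $\zeta=0$,
\[
X_\beta={\cal R}(t,\zeta,Z,Z_x,Z_\beta)+O(\ep^{l+1}).
\]
The first term on the right is smooth in $\zeta$. Hence $\pd_\beta X_l$, and with it $X_l$, is a trigonometric polynomial in $\beta$ of degree at most $l$. By \eqref{par2} its frequencies are congruent to $l$ modulo $2$. This proves the claim.

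For every $l$, then, $X$ is a polynomial in $\zeta,\bar\zeta$ plus $\ep^{l+1}$ times a smooth function of $(t,\ep,x,\beta)$. Such a remainder is $C^l$ in $(t,x,\zeta)$, so $X$ is smooth.
\end{proof}

\begin{thm}\label{B}
Let $M$ be a K\"ahler surface, and let $[u_0]$ be a non-degenerate critical point of $F_a$ for every $a\in[0,\infty)^2\setminus\{0\}$. Then there is a Hamiltonian stationary fibration $\mu$ centred at $[u_0]$, and its germ is unique. The function $|z|^{-2}\mu$ is smooth in the polar coordinates $(|z|,z/|z|)$ up to $|z|=0$. The singular fibres are $p_0$ and two families of circles, each sweeping out a punctured symplectic disc. If $[u_0]$ is a local maximum of the $F_a$, all regular fibres are Hamiltonian stable.

If $M$ is K\"ahler--Einstein, it is enough that $[u_0]$ be a non-degenerate critical point of a single $F_a$.
\end{thm}

\begin{proof}
For small $t>0$ and $0<\ep\le2$, let $L_{(t,t\ep)}$ be the image of $\Up_{u(t,\ep)}(tX)$. By Proposition \ref{red} it is a non-degenerate Hamiltonian stationary torus, of index zero if $[u_0]$ is a local maximum. Exchanging the two coordinates gives a second family, with $a_1\le2a_2$. For small radii with $\frac12\le a_2/a_1\le2$, both families consist of the leaves of Theorem \ref{A}, by Proposition \ref{uniq}. So $L_a$ is well defined for all small $a\in(0,\infty)^2$.

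By Lemma \ref{smooth} and $u(t,\ep)=u_0+O(t^2)$, the map
\[
\hat X(t,x,\zeta)=t^{-1}\Up_{u_0}^{-1}\Up_{u(t,|\zeta|)}\bigl(tX(t,x,\zeta)\bigr)
\]
is smooth up to $t=0$, where it equals $(e^{\i x},\zeta e^{-\i x})$. In polar coordinates, $t\hat X$ is
\[
\Phi(t,x,\zeta)=\bigl(t|\hat X|,\ \hat X/|\hat X|\bigr)\in[0,\infty)\times S^3 .
\]
At $t=0$ this maps $S^1\times\{|\zeta|\le2\}$ diffeomorphically onto $\{|z_2|\le2|z_1|\}\subset S^3$, and its first component has positive $t$ derivative. Hence $\Phi$ is an embedding for small $t$. Its image contains all points of the cone $C_1=\{|z_2|<\frac32|z_1|\}$ near $0$.

On $C_1$ define $\mu=(t^2,t^2|\zeta|^2)\circ\Phi^{-1}$. Then $|z|^{-2}\mu$ is smooth in polar coordinates, with boundary value $(|z_1|^2,|z_2|^2)/|z|^2$. Define $\mu$ likewise on $C_2=\{|z_1|<\frac32|z_2|\}$, and put $\mu(0)=0$.

Near $0$, a torus of either family that meets $C_1\cap C_2$ has $\frac12\le a_2/a_1\le2$. Such tori are disjoint by Theorem \ref{A}, so the two definitions of $\mu$ agree. Tori with $a_2/a_1<\frac12$ miss $C_2$, and those with $a_2/a_1>2$ miss $C_1$. Thus $\mu^{-1}(a^2)=L_a$, this fibre is regular, and $\mu$ satisfies Definition \ref{fib}.

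The fibres over $(t^2,0)$ are the circles $\zeta=0$. They sweep out a surface which is $C^1$ close to the $z_1$ axis, and hence symplectic. The fibres over $(0,t^2)$ are similar. Uniqueness follows from Lemma \ref{cont}, with $\cal B$ a small open quarter disc, since the regular fibres are dense.

On a K\"ahler--Einstein surface $S_1+R_{1\bar12\bar2}$ and $S_2+R_{1\bar12\bar2}$ are equal, being the diagonal entries of the Ricci tensor in a unitary frame. So $S_1=S_2$ on $U/T^2$, and $F_a=|a|^2S_1$ for every $a$. This gives the last statement.
\end{proof}

\begin{rem}
The hypothesis occurs on compact Ricci-flat surfaces. On a hyperk\"ahler surface, ${\mathbb P}(TM)$ is the unit sphere bundle of $\Lambda^-$, and $S_1$ is a constant multiple of the quadratic form of the Weyl tensor $W^-$. Theorem \ref{B} therefore applies at each non-degenerate critical point of a simple eigenvalue of $W^-$. The centre of the Taub--NUT metric is such a point, and the condition is open in the $C^4$ topology. So the theorem applies to the K3 metrics with Taub--NUT bubbles of \cite{HSVZ}, although they have no Killing fields.
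\end{rem}

\section{An obstruction in higher dimensions}\label{s6}

Let $n\ge3$ and $k=(1,1,-1,0,\ldots,0)$. By \eqref{symb}, $\Lambda_k=4/(a_1^2a_2^2)$, which stays bounded as $a_3\to0$ although $k_3\ne0$. No mode outside $\cK$ behaves in this way when $n=2$. We choose a metric that excites this mode.

\begin{thm}\label{C}
Let $n\ge3$, and let $g=\sum\phi_{i\bar j}\d z_i\d\bar z_j$ near $0\in\C^n$, where
\[
\phi=|z|^2-\tfrac14\textstyle\sum_j|z_j|^4+2\Re(z_1^2z_2\bar z_1\bar z_3)+\Gamma|z|^6
\]
and $\Gamma$ is a large constant. Let $u_0$ be the coordinate frame at $0$. Each axis of $u_0$ is a non-degenerate local maximum of the holomorphic sectional curvature on ${\mathbb P}(TM)$, and $[u_0]$ is a non-degenerate local maximum of $F_a$ for all $a\in(0,\infty)^n$. There is no Hamiltonian stationary fibration centred at $[u_0]$.
\end{thm}

\begin{proof}
At $0$, the holomorphic sectional curvature of a unit vector $v$ is $\sum|v_j|^4$. This has a non-degenerate maximum at each axis. The quintic part of $\phi$ is killed by $\pd_{z_j}^2\pd_{\bar z_j}^2$, so the axes are critical in the base directions too. The constant $\Gamma$ enters the 2-jet at the $j$th axis only through the term $-\Gamma\pd_{z_j}^2\pd_{\bar z_j}^2|z|^6\le-12\Gamma|z|^2$. So the full Hessian is negative definite for large $\Gamma$.

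The $n$ axes immerse $U/T^n$ in ${\mathbb P}(TM)^n$. Hence $-\Hess F_a\ge c\min a_j^2$ at $[u_0]$, Theorem \ref{A} applies, and $\nu(a)\ge c(\min a_j/|a|)^N$. For small $\delta_1$ and $r_1$, the connected set
\[
{\cal B}=\{a:|a|<r_1,\ \min a_j>|a|^{1+\delta_1}\}
\]
therefore lies in $\cal A$.

We compute the leaves to third order. The metric is invariant under the subtorus $\{\gamma_\tau:k\cdot\tau=0\}$. This subtorus fixes $[u_0]$, and acts on the tangent space of $U/T^n$ with weights $e_j$ and $e_i-e_j$, none of which is a multiple of $k$. With the equivariant charts of \S\ref{s22}, $K$ is invariant, so $[u_0]$ is a critical point of $K$. Thus $u(t,a)=u_0$. From now on $z$ denotes the Darboux coordinates $\Up_{u_0}$.

The tensor $h_2$ is $T^n$ invariant, so the $t^2$ term of $f(t,u_0,a)$ vanishes. The $t^3$ term $f^{(3)}$ is the critical point of $\frac12\sum_l\Lambda_l|\hat f(l)|^2+\ell(f)$ on $\{\Pi f=0\}$. Here $\ell$ is the part linear in $f$ of the $t^3$ coefficient of $V$. Proposition \ref{chart} gives
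\[
h_3=-\tfrac25\Re\sum\psi_{\bar j\bar l}\,\d\bar z_j\d\bar z_l,\qquad\psi=3z_1^2z_2\bar z_1\bar z_3+2z_1z_3\bar z_1^2\bar z_2 .
\]
Put $\vartheta=k\cdot\th$ and $p_{jl}=\bar z_j\bar z_l\psi_{\bar j\bar l}$. Up to symmetry, the nonzero entries are
\[
p_{11}=p_{12}=4r_1^3r_2r_3e^{-\i\vartheta},\qquad p_{13}=3r_1^3r_2r_3e^{\i\vartheta}.
\]
On $X_{a,f}$ we have $\d\bar z_j/\bar z_j=-\i(\d\th_j+\i r_j^{-2}\d\pd_jf)$, and the flat induced metric is $\sum r_j^2\d\th_j^2+O(f^2)$. So, up to $O(f^2)$, the $t^3$ coefficient of $V$ is
\[
\frac15\Bigl\langle\prod_j\frac{r_j}{a_j}\cdot\Re\Bigl(\sum_j\frac{p_{jj}}{r_j^2}+2\i\sum_{j,l}\frac{p_{jl}\,\pd_j\pd_lf}{r_j^2r_l^2}\Bigr)\Bigr\rangle .
\]
Its linear part is
\[
\ell(f)=\frac{a_1a_2a_3}5\Bigl\langle8\cos\vartheta\sum_{j\le3}\frac{\pd_jf}{a_j^2}+2\sin\vartheta\Bigl(\frac{4\pd_1^2f}{a_1^2}+\frac{8\pd_1\pd_2f}{a_2^2}-\frac{6\pd_1\pd_3f}{a_3^2}\Bigr)\Bigr\rangle .
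\]
This vanishes on the orthogonal complement of $\sin\vartheta$, and
\[
\ell(\sin\vartheta)=-a_1a_2a_3\bigl(\tfrac45a_2^{-2}+2a_3^{-2}\bigr).
\]
The quadratic term takes the value $1/(a_1^2a_2^2)$ on $\sin\vartheta$. Therefore
\[
f^{(3)}=A(a)\sin\vartheta,\qquad A(a)=\frac{a_1^3a_2^3}{a_3}+\frac25a_1^3a_2a_3 .
\]
Since $A$ is homogeneous of degree five, for $a\in\cal B$ the leaf $L_a$ is given by
\begin{equation}\label{leaf}
\arg z_j=\th_j,\qquad|z_j|^2=a_j^2+2k_jA(a)\cos\vartheta+O\bigl(|a|^6\nu(a)^{-N}\bigr),
\end{equation}
with corresponding bounds for the derivatives in $a$.

Suppose that $\mu$ is a Hamiltonian stationary fibration centred at $[u_0]$. After decreasing $r_1$, Lemma \ref{cont} gives $\mu=a^2$ on $L_a$ for all $a\in\cal B$. Put
\[
\Theta_t(x)=t^{-2}\mu_3(t,t,tx,t,\ldots,t),\qquad0\le x\le1 .
\]
By Definition \ref{fib}(i), each derivative of $\Theta_t$ stays bounded as $t\to0$. Let $h=t^{\delta_2}$, with $\delta_2>0$ small. For $h\le x\le1$, we can solve \eqref{leaf} at $\th=0$ for $a$ by contraction, which gives $a\in\cal B$ with $a_j=|z_j|+O(t^4h^{-N})$. Hence
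\[
\Theta_t(x)=x^2+2t^3\Bigl(\frac1x+\frac{2x}5\Bigr)+O(t^4h^{-N}),\qquad h\le x\le1,
\]
with $N$ independent of $\delta_2$. Fix $\delta_2$ so small that also $N\delta_2<1$, and fix an integer $l>3/\delta_2$. The $l$th forward difference of $\Theta_t$ at $x=h$, with step $h$, is
\[
\frac{2(-1)^lt^3}{(l+1)h}+O(t^4h^{-N}).
\]
Its absolute value exceeds $t^3$ for small $t$. But the bound on the $l$th derivative of $\Theta_t$ makes it $O(h^l)=o(t^3)$. This is a contradiction.
\end{proof}

\appendix
\section*{Appendix}

We prove that the function $f$ of Proposition \ref{LS} is moderate. The implicit function theorem does not give this directly, because in Case II the multiplier $\cM$ is not continuous in operator norm at $\ep=0$. However, the formulas for $\cD_k$ and $\Lambda_k$, together with \eqref{coer}, bound each $b$ derivative of its symbol by $Cm^{-N}(1+|k|)^N$. So each $b$ derivative of $\cM$ loses only finitely many derivatives in $\th$. The same holds for $\Lambda^{-1}\cD^*$.

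Let $\cM^J$ be the truncation of $\cM$ to the modes $|k|\le J$. It is smooth in $b$ in operator norm, and satisfies the same bounds as $\cM$. The equation $Y^J=-\cM^J\cN(Y^J)$ therefore has a unique solution in the ball used for \eqref{fix}, and this solution is a smooth function of $(t,u,b)$ with values in $H^s$. By uniqueness and Lemma \ref{vol}(a),
\begin{equation}\label{shift}
Y^J(t,u\gamma_\tau,b)(\th)=Y^J(t,u,b)(\th+\tau).
\end{equation}
Thus derivatives in $\th$ are special cases of derivatives in $u$.

We claim that each derivative $\pd_b^\alpha\pd_{t,u}^\gamma Y^J$ is bounded in $H^s$ by $Cm^{-N}$, independently of $J$. We use induction on $|\alpha|$ and, for fixed $|\alpha|$, on $|\gamma|$. Differentiating the equation expresses
\[
\bigl(1+\cM^JD\cN(Y^J)\bigr)\,\pd_b^\alpha\pd_{t,u}^\gamma Y^J
\]
as a sum of terms of two kinds.

In terms of the first kind, $\cM^J$ is not differentiated. They involve only derivatives of $Y^J$ that come earlier in the induction, and are bounded because $H^s$ is an algebra and $G$ is moderate.

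In terms of the second kind, a $b$ derivative of $\cM^J$ acts on a derivative of $\cN(Y^J)$ of order less than $|\alpha|$ in $b$. By the outer induction and \eqref{shift}, that derivative satisfies a bound $Cm^{-N}$ in every Sobolev space. The loss of derivatives is therefore harmless.

The operator $1+\cM^JD\cN(Y^J)$ has an inverse of norm at most $2$ on $H^s$, so the claim follows. By \eqref{shift} it bounds the $\th$ derivatives as well.

Finally, for each value of the parameters,
\[
\|Y^J-Y\|_{H^s}\le2\|(\cM^J-\cM)\cN(Y)\|_{H^s}\longrightarrow0\qquad\text{as }J\to\infty .
\]
By the Arzel\`a--Ascoli theorem $Y$ is smooth and satisfies the same bounds. Hence $f=-\Lambda^{-1}\cD^*\cN(Y)$ is moderate.

\end{document}
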